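\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}
\title{Coherence need not be small: Sharp exponents for sparse reconstruction on random supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies sparse reconstruction with frames of any worst-case coherence below $1$.
Suppose a frame of $N$ vectors has bounded spectral norm, and its coherence is at most a constant below $1/(2s-1)$, the classical condition for recovering all $s$-sparse signals.
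We show that on most supports of size $K=o(N^{s/(s+1)})$, a polynomial-time algorithm reconstructs every signal from noisy measurements with near-optimal error.
There is no assumption on average coherence or on the nonzero entries, and there is no self-interference floor.
At larger sparsity levels, the algorithm loses only an $O((K/N)^s)$ fraction of the support.
Our bounds extend to all spectral norms and to coherence that tends to zero.
Finally, we give tight frames for which no estimator can improve either exponent.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $F$ be an $M\times N$ unit norm frame with columns $f_1,\ldots,f_N$ and \emph{worst-case coherence} $\mu_F:=\max_{i\neq j}|\langle f_i,f_j\rangle|$.
We wish to reconstruct a $K$-sparse signal $x\in\mathbb{C}^N$ from
\begin{equation*}
y=Fx+e,
\end{equation*}
where $e$ is noise.
Without noise, $\ell^1$ minimization recovers every $s$-sparse signal when $(2s-1)\mu_F<1$ \cite{DE,GN}.
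For frames of constant coherence, this allows only constant sparsity.

Much more is possible when the support of $x$ is random.
The relevant parameter is
\begin{equation*}
\rho:=\tfrac{K}{N}\|F\|_2^2,
\end{equation*}
which equals $K/M$ for tight frames.
Building on \cite{BCJ}, Bajwa, Calderbank and Mixon \cite[Theorem~4]{BCM} assume that $\rho\log N$ is small and that $F$ has the \emph{Strong Coherence Property}, meaning $\mu_F\leq1/(164\log N)$ and the average coherence is at most $\mu_F/\sqrt M$.
For Gaussian noise of variance $\sigma^2$, they prove that one-step thresholding (OST) selects no false index and achieves
\begin{equation}\label{eq.bcm}
\|x-\hat x\|\leq c_2\sqrt{\sigma^2K\log N}+c_3\|x-x_T\|
\end{equation}
with high probability.
Here $x_T$ keeps the entries that exceed both the noise floor and a \emph{self-interference floor} of order $\mu_F\|x\|\sqrt{\log N}$.

Related guarantees are known for $\ell^1$ methods with random signs \cite{BMW,CP,Tropp08} or fixed phases \cite{LOH}, and for orthogonal matching pursuit \cite{CC}.
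Recent work reaches linear sparsity for subsampled unitary matrices \cite{Chen1} and for tight frames that obey a fourth-moment condition \cite{Chen2}.
To our knowledge, all such guarantees need $\mu_F=O(1/\log N)$ once $K$ is a power of $N$.
Two recent papers do treat coherent frames.
Schnass \cite{Schnass} proves that random subframes are well conditioned if the sampling model rejects coherent pairs.
Chandrasekaran, Meka and Stavropoulos \cite{CMS} allow arbitrary frames, but they estimate $Fx$ rather than $x$, and with a larger error.

We replace the Strong Coherence Property with the following condition.

\begin{definition}\label{def.order}
Fix $\gamma\in(0,1)$, let $c>0$ be sufficiently small in terms of $\gamma$, and let $1\leq s\leq\log N$ be an integer.
We say $(F,K)$ has \emph{coherence order $s$} if
\begin{equation*}
(2s-1)\mu_F\leq1-\gamma\qquad\mbox{and}\qquad\rho\log N\leq c,
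\end{equation*}
and in addition, either (a) $\rho\log N\log\frac NK\leq c$ or (b) $s\mu_F\leq c$.
\end{definition}

Case (a) admits any coherence below $1$, and case (b) contains the setting of \cite{BCM} up to the constant in the sparsity level.
Our main result, Theorem~\ref{thm.main}, says that after discarding an expected
\begin{equation*}
N(Cs\rho)^{s+1}+N^{-2}
\end{equation*}
indices from a random support, every signal on the remaining indices can be stably reconstructed in polynomial time.
When this number is small, we obtain \eqref{eq.bcm} without its second term and without any assumption on average coherence.
For fixed $s$ and bounded $\|F\|_2$, the coherence that guarantees sparsity $s$ on all supports therefore guarantees sparsity $N^{s/(s+1)}$ on most supports, up to a constant factor.

Section~2 describes the geometry of a random support.
Section~3 uses it to analyze our algorithm, and then to obtain the same exponent for $\ell^1$ minimization.
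Section~4 shows that the exponent is optimal for frames of bounded spectral norm.
For highly redundant frames, we determine the exponent only up to a constant factor.

We write $\|v\|$ for the $\ell^2$ norm of a vector and $\|F\|_2$ for the spectral norm of a matrix.
The vector $v_\cA$ agrees with $v$ on $\cA$ and vanishes elsewhere, $1_\cA$ is the indicator of $\cA$, and $F_\cA$ consists of the columns indexed by $\cA$.
We put $D_\theta:=\mathrm{diag}(\theta)$.
Absolute values and the symbol $\leq$ act entrywise on vectors and matrices, while $\preceq$ is the semidefinite order.
The constant $C$ depends only on $\gamma$, and constants implied by $O(\cdot)$ within proofs are absolute.

\section{Worst-case coherence and random supports}

Throughout Sections~2 and~3, $(F,K)$ has coherence order $s$.
We take $\epsilon>0$ sufficiently small in terms of $\gamma$, and set $c:=\epsilon^2$.
Put
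\begin{equation*}
\mu:=\mu_F,\quad R:=\|F\|_2^2,\quad p:=\tfrac KN,\quad\ell:=\log\tfrac1p,\quad\beta:=s\mu+12\epsilon,\quad\delta:=\tfrac{\gamma}{16}.
\end{equation*}
Fix a case of Definition~\ref{def.order} that holds, and let $t:=\epsilon/(\ell\log N)$ in case (a) and $t:=\epsilon/\log N$ in case (b).
In either case,
\begin{equation}\label{eq.params}
\tfrac1N\leq p\leq\rho=pR\leq\epsilon t,\qquad t\leq\tfrac{\epsilon}{\log N},\qquad\beta\leq1,\qquad2\beta-\mu\leq1-\tfrac\gamma2.
\end{equation}
In particular, $N\geq\epsilon^{-2}$ is large.

As in \cite{Schnass}, we separate the large inner products from the small ones.
Write
\begin{equation*}
F^*F=\I+B+L,
\end{equation*}
where $B$ keeps the off-diagonal entries of modulus greater than $t$ and $L$ keeps the others.
Define a symmetric matrix $Q$ by $Q_{jj}:=\mu$ and $Q_{ij}:=|B_{ij}|+|L_{ij}|^2/t$ for $i\neq j$.
Since $\|F^*f_j\|^2\leq R$, we have
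\begin{equation}\label{eq.columns}
Q_{ij}\leq\mu,\qquad\sum_iQ_{ij}^2\leq R,\qquad\sum_iQ_{ij}\leq\tfrac Rt,\qquad\sum_i|L_{ij}|^2\leq R.
\end{equation}

We will twice use a dyadic decomposition.
Given $\|v\|\leq1$, rank the entries of $v$ by decreasing modulus.
For $k=1,2,4,\ldots$ up to $N$, let $v^k$ keep the entries of ranks $k,\ldots,2k-1$, and put $\tau_k:=\|v^k\|_\infty$.
Then
\begin{equation}\label{eq.dyadic}
\|v^k\|_1\leq k\tau_k,\qquad\sum_kk\tau_k^2\leq2,\qquad\sum_k\|v^k\|\leq2\sqrt{\log N}.
\end{equation}
Finally, $\cS$ denotes a random set that contains each index independently with probability $p$.

\subsection{Regular supports}

We control $B$ by a support-dependent form of Tropp's cumulative coherence \cite{Tropp04}, and we control $L$ by cancellation.

\begin{definition}
A set $\cA$ is \emph{regular} if $|\cA|\leq K$, $Q1_\cA\leq\beta$, and
\begin{equation}\label{eq.diffuse}
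|\langle Lv,u\rangle|\leq150\epsilon\Big(\|u\|_\infty\|v\|_1+\tfrac{1}{\sqrt{\log N}}\|u\|\,\|Fv\|\Big)
\end{equation}
for every $u$ supported on $\cA$ and every $v\in\mathbb{C}^N$.
\end{definition}

Subsets of regular sets are regular.

\begin{lemma}\label{lem.conditioning}
Every regular set $\cA$ satisfies $\|F_\cA^*F_\cA^{}-\I\|_2\leq\frac34$.
\end{lemma}

\begin{proof}
Call this norm $\chi$, and take a unit vector $v$ supported on $\cA$.
The rows of $|B|$ restricted to $\cA\times\cA$ sum to at most $\beta-\mu\leq\frac12+12\epsilon$, which bounds $|\langle Bv,v\rangle|$.
Next,
\begin{equation*}
\langle Lv,v\rangle=\re\sum_k\Big\langle Lv^k,\,v^k+2\sum_{k'>k}v^{k'}\Big\rangle.
\end{equation*}
The second argument has $\ell^\infty$ norm at most $2\tau_k$ and $\ell^2$ norm at most $2$.
Thus \eqref{eq.dyadic} and \eqref{eq.diffuse} give $|\langle Lv,v\rangle|\leq600\epsilon(1+\|F_\cA\|_2)$.
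Altogether, $\chi\leq\frac12+12\epsilon+600\epsilon(2+\chi)$, which implies the claim.
\end{proof}

The next proof rests on the contraction principle, which is also used in \cite{Chen2} to bound the mass of null vectors on a random support.

\begin{lemma}\label{lem.diffuse}
With probability at least $1-N^{-6}$, inequality \eqref{eq.diffuse} holds for every $u$ supported on $\cS$ and every $v$.
\end{lemma}

\begin{proof}
For $\tau>0$, let $\phi_\tau(a):=\max_{0\leq b\leq1}(b|a|-\tau b^2/2)$.
This function is $1$-Lipschitz, and $0\leq\phi_\tau(a)\leq a^2/(2\tau)$.
Put
\begin{equation*}
Z_\tau:=\sup_{\|v\|_1\leq1}\Big|\sum_i(1_\cS(i)-p)\,\phi_\tau(\re(Lv)_i)\Big|,
\end{equation*}
and let $\xi_i$ be $1_\cS(i)$ times an independent random sign.
Symmetrization and contraction \cite[Lemma~6.3, Theorem~4.12]{LT} each cost a factor of $2$, and together they give
\begin{equation*}
\E\,\Phi(Z_\tau)\leq\E\,\Phi\Big(4\max_j\Big|\sum_i\xi_iL_{ij}\Big|\Big)
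\end{equation*}
for every convex increasing $\Phi\geq0$.
If the $a_i$ are real, $|a_i|\leq t$ and $\sum_ia_i^2\leq R$, then $\E\exp(\sum_i\xi_ia_i/t)\leq\exp(\rho/t^2)\leq\mathrm{e}^{\epsilon/t}$.
Applying this to the real and imaginary parts of the columns of $\pm L$ yields $\E\,\mathrm{e}^{Z_\tau/(8t)}\leq4N\mathrm{e}^{\epsilon/t}$.
Hence $\Pr(Z_\tau>72\epsilon)\leq4N^{-7}$.
With probability at least $1-N^{-6}$, we therefore have $Z_\tau\leq72\epsilon$ for every power of two $\tau\in[N^{-2},1]$.

In this event, take $u$ supported on $\cS$, and normalize so that $\|u\|_\infty=\|v\|_1=1$.
Since $Lv=F^*Fv-v-Bv$ and $\|Bv\|_1\leq R/t$,
\begin{equation*}
\sum_i|u_i|\,|\re(Lv)_i|
\leq\tfrac\tau2\|u\|^2+\sum_{i\in\cS}\phi_\tau(\re(Lv)_i)
\leq\tfrac\tau2\|u\|^2+72\epsilon+\tfrac{\rho}{2\tau}\|Fv\|^2+p+\tfrac\rho t.
\end{equation*}
Let $\tau$ be the least power of two that is at least $\max\{\sqrt\rho\,\|Fv\|/\|u\|,N^{-2}\}$.
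Then $\tau\leq1$, and the right-hand side is at most $75\epsilon+\frac32\sqrt\rho\,\|u\|\|Fv\|$.
Replacing $v$ by $-\mathrm{i}v$ handles the imaginary parts, and $\sqrt\rho\leq\epsilon/\sqrt{\log N}$ finishes the proof.
\end{proof}

\subsection{A one-sided restricted isometry property}

An algorithm visits supports that are not random, and it cannot readily test \eqref{eq.diffuse}.
We therefore compare a random support with every member of the tractable convex set
\begin{equation*}
\Theta:=\Big\{\theta\in[0,1]^N:\ Q\theta\leq1,\quad FD_\theta F^*\preceq2\I,\quad\sum_j\theta_j\leq K\Big\}.
\end{equation*}
By Lemma~\ref{lem.conditioning}, $1_\cA\in\Theta$ whenever $\cA$ is regular.
The norm $\|v\|_\Theta:=\max_{\theta\in\Theta}\|D_\theta^{1/2}v\|$ satisfies
\begin{equation}\label{eq.norm}
\|v\|_\Theta\leq\|v\|,\qquad\|F^*w\|_\Theta\leq\sqrt2\,\|w\|,\qquad\|Lv\|_\Theta\leq\sqrt t\,\|v\|_1.
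\end{equation}
We need a martingale inequality, which combines the supermartingale of \cite{BT} with Burkholder's good-$\lambda$ method \cite{Burkholder}.

\begin{lemma}\label{lem.martingale}
Let $Z=\sum_m\Delta_m$ be a finite sum of bounded real martingale differences.
Put $V:=\sum_m(\Delta_m^2+\E_m\Delta_m^2)$, where $\E_m$ conditions on the history before step $m$.
Then $\E(Z^2-\alpha V)_+\leq32\mathrm{e}^{-\alpha/32}\,\E Z^2$ for every $\alpha\geq16$.
\end{lemma}

\begin{proof}
Let $Z_m$ and $V_m$ denote the partial sums.
Since $\mathrm{e}^{a-a^2/2}\leq1+a+a^2/2$, the process $\exp(\lambda Z_m-\lambda^2V_m/2)$ is a supermartingale for each real $\lambda$.
Fix $z>0$, and let $T$ be the first time that $|Z_m|>z/2$.
If $\alpha V\leq z^2<Z^2$, then every step has size at most $z/4$, and so $|Z-Z_T|\geq z/4$.
Restarting the supermartingale at $T$ with $\lambda=\pm\alpha/(4z)$ gives
\begin{equation*}
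\Pr(\alpha V\leq z^2<Z^2)\leq2\mathrm{e}^{-\alpha/32}\Pr\big(\max_m|Z_m|>z/2\big).
\end{equation*}
Now integrate against $2z\,\mathrm{d}z$ and use Doob's inequality $\E\max_mZ_m^2\leq4\E Z^2$.
\end{proof}

The following estimate is in the spirit of the random selection theorems of Bourgain \cite{Bourgain} and Talagrand \cite{Talagrand}.
We sample a few entries of an extremal vector, as in Maurey's empirical method (see \cite{RV}).
The sample splits into a martingale and a predictable part, and the latter is small because the sample reveals little about $\cS$.

\begin{lemma}\label{lem.onesided}
With probability at least $1-N^{-4}$, every $v$ whose support is a regular subset of $\cS$ satisfies $\|Lv\|_\Theta\leq\delta\|v\|$.
\end{lemma}

\begin{proof}
Consider the vectors of norm at most $1$ with entries in $N^{-2}(\mathbb{Z}+\mathrm{i}\mathbb{Z})$ whose support is a regular subset of $\cS$.
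Let $v=v(\cS)$ maximize $\|Lv\|_\Theta$ among them, and let $\cA$ be its support.
By \eqref{eq.norm}, rounding toward zero changes $\|Lv\|_\Theta$ by at most $2/N\leq\delta/2$, so we must show that $\Pr(\|Lv\|_\Theta>\delta/2)<N^{-4}$.
For this, it suffices to prove that
\begin{equation}\label{eq.goal}
\E\|Lv\|_\Theta=O(\epsilon^{1/8})
\end{equation}
after conditioning $\cS$ on an arbitrary event of probability at least $N^{-4}$.
All expectations below refer to such a conditioned law.

\emph{Sampling.}
Let $q$ be the power of two with $t\ell/\sqrt\epsilon\leq q<2t\ell/\sqrt\epsilon$, so that $p\leq q\leq1$.
The blocks $v^k$ with $k<1/q$ have fewer than $1/q$ entries in all, so they contribute at most $\sqrt{t/q}\leq\epsilon^{1/4}$ to $\|Lv\|_\Theta$.
For each remaining $k$, in increasing order, draw $qk$ ranks independently and uniformly from $\{k,\ldots,2k-1\}$.
If the $m$th draw overall is the rank of index $i$, put $d_m:=q^{-1}v_{\{i\}}$; if the rank exceeds $N$, put $d_m:=0$.
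Then
\begin{equation*}
\E\Big[\sum_md_m\,\Big|\,\cS\Big]=\sum_{k\geq1/q}v^k,\qquad\sum_m\E\|d_m\|^2\leq\tfrac1q.
\end{equation*}
Let $\E_m$ condition on $d_1,\ldots,d_{m-1}$ only.
With $k=k(m)$ denoting the block of draw $m$, define
\begin{equation*}
g_m:=\E_mv^k,\qquad\bar\tau_m:=\E_m\tau_k,\qquad\bar v:=\sum_m\E_md_m=\sum_m\frac{g_m}{qk}.
\end{equation*}
By Jensen's inequality, it remains to bound $\E\|L(\sum_md_m-\bar v)\|_\Theta$ and $\E\|L\bar v\|_\Theta$.

\emph{The martingale part.}
Put $\Delta_m:=L(d_m-\E_md_m)$.
Since $d_m$ has at most one nonzero entry, \eqref{eq.columns} and \eqref{eq.norm} give $\E\|\Delta_m\|^2\leq R\,\E\|d_m\|^2$ and $\E\|\Delta_m\|_\Theta^2\leq4t\,\E\|d_m\|^2$.
Apply Lemma~\ref{lem.martingale} with $\alpha=96\ell$ to the real and imaginary parts of each coordinate of $\sum_m\Delta_m$.
For every $\theta\in\Theta$, the $\theta$-weighted sum of the resulting variables $V$ is at most $\sum_m(\|\Delta_m\|_\Theta^2+\E_m\|\Delta_m\|_\Theta^2)$.
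Since $R/q\leq p^{-2}$, we get
\begin{equation}\label{eq.martingale}
\E\Big\|\sum_m\Delta_m\Big\|_\Theta^2\leq\frac{8\alpha t}{q}+\frac{32p^3R}{q}=O(\sqrt\epsilon).
\end{equation}

\emph{Predictable weights.}
Put $\kappa:=80\sqrt\epsilon$ and $a_k:=k\,\E\tau_k^2+N^{-2}$, so that $\sum_ka_k\leq3$.
Fix $m$, and let $w\in[0,1]^N$ be a function of $d_1,\ldots,d_{m-1}$.
Suppose $\|w\|_1\leq kR/t$ in case (a), or $\|w\|_1\leq k$ in case (b).
We claim that
\begin{equation}\label{eq.predict}
\E\Big[\tau_k\bar\tau_m\sum_{i\in\cS}w_i\Big]\leq\kappa a_k.
\end{equation}
There are fewer than $2qk$ earlier draws, each with at most $N^6$ possible values, so $w$ has at most $N^{12qk}$ possible values.
For each of them, the Chernoff bound under the unconditioned law of $\cS$ gives
\begin{equation*}
\Pr\Big(\sum_{i\in\cS}w_i\geq\kappa k\Big)\leq\Big(\frac{\mathrm{e}p\|w\|_1}{\kappa k}\Big)^{\kappa k}\leq N^{-20qk}.
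\end{equation*}
Indeed, in case (a) the middle term is at most $\mathrm{e}^{-\kappa k}$ and $q\log N\leq2\sqrt\epsilon$.
In case (b) it is at most $p^{\kappa k/2}$ and $q\log N\leq2\sqrt\epsilon\,\ell$.
Since $qk\geq1$, the union of these events has probability at most $N^{-8}$, and at most $N^{-4}$ after conditioning.
The variable in \eqref{eq.predict} never exceeds $N$, and $\E[\tau_k\bar\tau_m]\leq\E\tau_k^2$, so the claim follows.

We deduce three bounds:
\begin{equation}\label{eq.three}
\E\big[\tau_k\|(g_m)_\cA\|_1\big]\leq\kappa a_k,\qquad
\E\big[\tau_k\|(Bg_m)_\cA\|_1\big]\leq\kappa a_k,\qquad
\E\|Bg_m\|_\Theta^2\leq\kappa a_k.
\end{equation}
The first is \eqref{eq.predict} with $w=|g_m|/\bar\tau_m$, where $0/0:=0$.
For the others, put $b:=|B||g_m|/\bar\tau_m$.
Since $|B||v^k|\leq\beta\tau_k$ and $\|g_m\|_1\leq k\bar\tau_m$, we have
\begin{equation}\label{eq.b}
0\leq b\leq\beta,\qquad\|b\|_1\leq\tfrac{kR}{t},\qquad\sum_{j\in\cA}b_j\leq\beta k,\qquad\sum_j\theta_jb_j\leq k\quad(\theta\in\Theta).
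\end{equation}
In case (b), $\beta\leq13\epsilon\leq\kappa$, and both bounds follow directly from \eqref{eq.b}.
In case (a), the second bound is \eqref{eq.predict} with $w=b$.
For the third, choose $\theta\in\Theta$, as a function of $b$, such that $\|b\|_\Theta^2=\sum_j\theta_jb_j^2$.
Then \eqref{eq.predict} applies to $w:=|B|D_\theta b$, and
\begin{equation*}
\|Bg_m\|_\Theta^2\leq\bar\tau_m^2\|b\|_\Theta^2=\bar\tau_m\sum_iw_i|(g_m)_i|\leq\E_m\Big[\tau_k\bar\tau_m\sum_{i\in\cS}w_i\Big].
\end{equation*}

\emph{The predictable part.}
For $m'\geq m$, the vector $g_m$ is determined by the history before draw $m'$.
The tower property therefore gives, for any fixed Hermitian matrix $T$,
\begin{equation*}
\E\langle T\bar v,\bar v\rangle=\re\sum_m\frac{\E\langle Tg_m,u_m\rangle}{qk(m)},\qquad
u_m:=\frac{v^{k(m)}}{qk(m)}+2\sum_{m'>m}\frac{v^{k(m')}}{qk(m')}.
\end{equation*}
Here $u_m$ is supported on $\cA$, with $\|u_m\|_\infty\leq2\tau_k$ and $\|u_m\|\leq2$.
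For $T=\I$ and $T=B$, the sum is at most $6\kappa$ by \eqref{eq.three}.
For $T=L$, it is $O(\epsilon)$ by \eqref{eq.dyadic}, \eqref{eq.diffuse} and the bound $\E\|Fg_m\|\leq\sqrt2\,\E\|v^k\|$.
Hence
\begin{equation}\label{eq.vbar}
\E\|\bar v\|^2+\E\|F\bar v\|^2=O(\sqrt\epsilon).
\end{equation}
Next, take draws $m$ and $m'$ from blocks $k\leq k'$, and consider $\E\max_{\theta\in\Theta}\sum_j\theta_j|(Bg_m)_j||(Bg_{m'})_j|$.
By \eqref{eq.b}, it is at most $k\,\E[\bar\tau_m\bar\tau_{m'}]\leq(k/k')^{1/2}\sqrt{a_ka_{k'}}$.
By \eqref{eq.three}, it is also at most $\kappa\sqrt{a_ka_{k'}}$.
Taking the geometric mean and summing gives
\begin{equation}\label{eq.Bvbar}
\E\|B\bar v\|_\Theta^2\leq2\sqrt\kappa\sum_{k\leq k'}(k/k')^{1/4}\sqrt{a_ka_{k'}}=O(\epsilon^{1/4}),
\end{equation}
since $k$ and $k'$ are powers of two.
Finally, \eqref{eq.norm} gives $\|L\bar v\|_\Theta\leq\sqrt2\|F\bar v\|+\|\bar v\|+\|B\bar v\|_\Theta$.
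Thus \eqref{eq.martingale}, \eqref{eq.vbar} and \eqref{eq.Bvbar} imply \eqref{eq.goal}.
\end{proof}

\subsection{Discarding clusters}

The remaining obstacle to regularity is that $s+1$ elements of the support may correlate strongly with a single frame element.
We discard such clusters.

\begin{theorem}[Geometry of random supports]\label{thm.geometry}
One can assign to each $K$-subset $\cK$ a regular set $\cG\subseteq\cK$ such that
\begin{equation}\label{eq.onesided}
\|Lv\|_\Theta\leq\delta\|v\|\qquad\mbox{for every $v$ supported on $\cG$},
\end{equation}
and such that a uniformly random $\cK$ satisfies
\begin{equation}\label{eq.lost}
\Pr(\cG\neq\cK)\leq\E|\cK\setminus\cG|\leq N(Cs\rho)^{s+1}+N^{-2}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\Pr(|\cS|\geq K)\geq\frac12$, every nonnegative increasing set function $\Phi$ satisfies $\E\Phi(\cK)\leq2\E\Phi(\cS)$.
All the counts and failure events below are increasing, so we estimate them for $\cS$.

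Fix $j$.
Call an index $i$ \emph{large} if $Q_{ij}>\epsilon/s$, \emph{medium} if $t<Q_{ij}\leq\epsilon/s$, and \emph{small} otherwise.
Let $n_j$ count the selected large indices, and let $Y_j$ and $Y_j'$ be the sums of $Q_{ij}$ over the selected medium and small indices.
By \eqref{eq.params} and \eqref{eq.columns}, both sums have mean at most $\epsilon$.
Put $\zeta:=s\rho/\epsilon^2$, and note that $\zeta\leq st/\epsilon\leq1$.

There are at most $Rs^2/\epsilon^2$ large indices, and so
\begin{equation*}
\E\big[n_j1_{\{n_j>s\}}\big]\leq(s+1)\,\E\binom{n_j}{s+1}\leq\frac{(s\zeta)^{s+1}}{s!}\leq s\mathrm{e}^s\zeta^{s+1}.
\end{equation*}
The summands of $Y_j$ are at most $\epsilon/s$ and have total variance at most $\rho$.
Bennett's inequality then gives $\Pr(Y_j>(k+1)\epsilon)\leq(\mathrm{e}\zeta/k)^{ks}$.
Summing over integers $k\geq3$ yields $\E[Y_j1_{\{Y_j>4\epsilon\}}]=O(\epsilon\zeta^{3s})$.
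At most $Y_j/t$ medium indices are selected.
Since $3s\geq s+2$ and $\epsilon\zeta/t\leq s$, their expected number on the event $Y_j>4\epsilon$ is $O(s\zeta^{s+1})$.
Lastly, $\E\,\mathrm{e}^{Y_j'/t}\leq\mathrm{e}^{2\epsilon/t}$, so $\Pr(Y_j'>8\epsilon)\leq N^{-6}$.

Now evaluate these quantities on $\cK$.
Put $\cG:=\emptyset$ if some $Y_j'$ exceeds $8\epsilon$, or if $\cK$ fails the conclusion of Lemma~\ref{lem.diffuse} or Lemma~\ref{lem.onesided}.
This contributes at most $6KN^{-4}\leq N^{-2}$ to \eqref{eq.lost}.
Otherwise, for each $j$, delete the large indices if $n_j>s$ and the medium indices if $Y_j>4\epsilon$.
The remaining set $\cG$ has $Q1_\cG\leq s\mu+4\epsilon+8\epsilon=\beta$, so it is regular and satisfies \eqref{eq.onesided}.
Summing the expected deletions over $j$ gives \eqref{eq.lost}.
\end{proof}

\section{Applications to sparse signal processing}

\subsection{Reconstruction of arbitrary entries in noise}

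If $L$ were zero, we could reconstruct $x$ by least squares over all supports $\cA$ with $Q1_\cA\leq\beta$.
We replace this search with a semidefinite relaxation of sum-of-squares type \cite{BS,Lasserre}, and we cancel the effect of $L$ using the previous estimate.

\begin{definition}
Let $\Omega$ be the set of $(X,U)\in\mathbb{C}^N\times\{0,1\}^N$ with $U_jX_j=X_j$ for all $j$.
Let $\mathcal{P}$ be the span of the functions $1$, $U_j$, $X_i$ and $U_jX_i$ on $\Omega$.
A \emph{pseudo-expectation} is a linear functional $\pE$ on the span of $\{P\overline{P'}:P,P'\in\mathcal{P}\}$ such that
\begin{equation*}
\pE1=1,\qquad\pE|P|^2\geq0,\qquad\pE\big[|X_i-a|^2(\beta-(QU)_i)\big]\geq0
\end{equation*}
for all $P\in\mathcal{P}$, all $i$ and all $a\in\mathbb{C}$.
\end{definition}

These conditions say that one matrix of order $O(N^2)$ and $N$ matrices of order $2$ are positive semidefinite.
Evaluation at any point of $\Omega$ with $QU\leq\beta$ is a pseudo-expectation.
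The Gershgorin argument behind the classical coherence bound survives this relaxation without loss:

\begin{lemma}\label{lem.sos}
Suppose $Q1_\cA\leq\beta$, let $v$ be supported on $\cA$, and put $d:=X-v$.
Then every pseudo-expectation satisfies $\pE\langle(\I+B)d,d\rangle\geq\frac\gamma2\pE\|d\|^2$.
\end{lemma}

\begin{proof}
Put $V_j:=1$ for $j\in\cA$ and $V_j:=U_j$ otherwise.
On $\Omega$, we have $V_j^2=V_j$ and $V_jd_j=d_j$.
For any $|z|=1$, the function $V_jd_i+zV_id_j$ lies in $\mathcal{P}$, and so
\begin{equation*}
0\leq\pE|V_jd_i+zV_id_j|^2=\pE\big[V_j|d_i|^2+V_i|d_j|^2+2\re(zd_j\overline{d_i})\big].
\end{equation*}
Take $z$ to be the phase of $B_{ij}$, multiply by $|B_{ij}|/2$, and sum over $i$ and $j$:
\begin{equation*}
\pE\langle Bd,d\rangle\geq-\sum_i\pE\big[|d_i|^2(|B|V)_i\big].
\end{equation*}
Both $\pE[|d_i|^2V_j]$ and $\pE[|d_i|^2U_j]$ are nonnegative, being pseudo-expectations of squares.
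Since $Q\geq\mu\I+|B|$ and $V_id_i=d_i$, it follows that
\begin{equation*}
\pE\big[|d_i|^2(\mu+(|B|V)_i)\big]\leq\pE\big[|d_i|^2(QV)_i\big]\leq\pE\big[|d_i|^2(Q1_\cA+QU)_i\big]\leq2\beta\,\pE|d_i|^2.
\end{equation*}
Thus $\pE\langle Bd,d\rangle\geq-(2\beta-\mu)\pE\|d\|^2$, and \eqref{eq.params} gives the result.
\end{proof}

\begin{algorithm*}[t]
\caption{Iterated relaxation}
\label{alg.main}
\textbf{Input:} A frame $F$, measurements $y$, parameters $K,s,\gamma$, and a number of iterations $n$\\
\textbf{Output:} An estimate $\hat x\in\mathbb{C}^N$
\begin{algorithmic}
\STATE $\hat x\leftarrow0$, $\theta\leftarrow0$
\FOR{$n$ iterations}
\STATE $z\leftarrow F^*y-L\hat x$ \hfill\COMMENT{Cancel weak interference}
\STATE Choose a pseudo-expectation that minimizes $\pE[\langle(\I+B)X,X\rangle-2\re\langle z,X\rangle]$
\STATE \qquad subject to $\theta':=\pE U\in\Theta$ and $D_\theta^{1/2}LD_{\theta'}LD_\theta^{1/2}\preceq\delta^2\I$ \hfill\COMMENT{Resolve strong interference}
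\STATE $\hat x\leftarrow\pE X$, $\theta\leftarrow\theta'$
\ENDFOR
\end{algorithmic}
\end{algorithm*}

Each iteration of Algorithm~\ref{alg.main} is a semidefinite program of size polynomial in $N$.
Evaluation at $(0,0)$ is feasible.
The minimum is attained, because Lemma~\ref{lem.sos} with $v=0$ bounds $\pE\|X\|^2$ on sublevel sets, and this bounds all the variables.
We measure the noise by
\begin{equation*}
\omega(e):=\max_{|\cA|\leq K}\|F_\cA^*e\|.
\end{equation*}

\begin{theorem}[Reconstruction at any coherence]\label{thm.main}
Suppose $(F,K)$ has coherence order $s$, and draw a $K$-subset $\cK$ uniformly at random.
There is a set $\cG=\cG(\cK)\subseteq\cK$ with $\E|\cK\setminus\cG|\leq N(Cs\rho)^{s+1}+N^{-2}$ such that, for every $x\in\mathbb{C}^N$ and $e\in\mathbb{C}^M$, Algorithm~\ref{alg.main} applied to $y=Fx+e$ gives
\begin{equation}\label{eq.main}
\|x_\cG-\hat x\|\leq2^{-n}\|x\|+\tfrac{16}{\gamma}\Big(\omega(e)+\|F(x-x_\cG)\|\Big).
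\end{equation}
In particular, with probability at least $1-N(Cs\rho)^{s+1}-N^{-2}$, every $x$ supported on $\cK$ and every $e$ satisfy
\begin{equation*}
\|x-\hat x\|\leq2^{-n}\|x\|+\tfrac{16}{\gamma}\,\omega(e).
\end{equation*}
\end{theorem}

\begin{proof}
Take $\cG$ from Theorem~\ref{thm.geometry}, and put $e':=y-Fx_\cG$.
By \eqref{eq.norm} and the definition of $\Theta$,
\begin{equation*}
\eta:=\|F^*e'\|_\Theta\leq\omega(e)+\sqrt2\,\|F(x-x_\cG)\|.
\end{equation*}
We say the state $(\hat x,\theta)$ has \emph{radius} $r$ if
\begin{equation*}
x_\cG-\hat x=g+D_\theta^{1/2}h,\qquad\mbox{$g$ is supported on $\cG$},\qquad\|g\|^2+\|h\|^2\leq r^2,
\end{equation*}
with $h$ vanishing on $\cG$.
This implies $\|x_\cG-\hat x\|\leq r$, and the initial state has radius $\|x\|$.

Consider one iteration from a state of radius $r$.
Put $d:=X-x_\cG$ and $r':=(\pE\|d\|^2)^{1/2}$.
The Cauchy--Schwarz inequality for $\pE$ gives $|\pE d_j|^2\leq\pE|d_j|^2$ for all $j$.
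For $j\notin\cG$, we have $d_j=U_jd_j$, and so $|\pE d_j|^2\leq\theta_j'\,\pE|d_j|^2$.
Hence the new state has radius $r'$, and we write $-\pE d=g'+D_{\theta'}^{1/2}h'$ accordingly.

Since $\cG$ is regular and $\theta\in\Theta$, evaluation at $(x_\cG,1_\cG)$ is feasible by \eqref{eq.onesided}.
Also, $z=(\I+B)x_\cG+L(x_\cG-\hat x)+F^*e'$.
Comparing objective values and applying Lemma~\ref{lem.sos} gives
\begin{equation}\label{eq.basic}
\tfrac\gamma2r'^2\leq\pE\langle(\I+B)d,d\rangle\leq2\re\big\langle L(x_\cG-\hat x)+F^*e',\,\pE d\big\rangle.
\end{equation}
Expand $\langle L(g+D_\theta^{1/2}h),g'+D_{\theta'}^{1/2}h'\rangle$ into four terms.
The three that involve $g$ or $g'$ are controlled by \eqref{eq.onesided}, since $1_\cG$, $\theta$ and $\theta'$ all lie in $\Theta$.
The fourth is controlled by the constraint $\|D_{\theta'}^{1/2}LD_\theta^{1/2}\|_2\leq\delta$.
Therefore
\begin{equation*}
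|\langle L(x_\cG-\hat x),\pE d\rangle|\leq\delta(\|g\|+\|h\|)(\|g'\|+\|h'\|)\leq2\delta rr',
\qquad|\langle F^*e',\pE d\rangle|\leq\sqrt2\,\eta r'.
\end{equation*}
Substituting into \eqref{eq.basic} with $\delta=\gamma/16$ yields $r'\leq r/2+4\sqrt2\,\eta/\gamma$.
After $n$ iterations, the radius is at most $2^{-n}\|x\|+8\sqrt2\,\eta/\gamma$, which gives \eqref{eq.main}.
\end{proof}

We now compare Theorem~\ref{thm.main} with \eqref{eq.bcm}, taking $n$ large enough that $2^{-n}\|x\|$ is negligible.
First, suppose $e$ has independent complex Gaussian entries of mean zero and variance $\sigma^2$.
Each $|\langle e,f_j\rangle|^2$ is then exponential with mean $\sigma^2$, so
\begin{equation}\label{eq.noise}
\Pr\Big(\|F^*e\|_\infty>2\sqrt{\sigma^2\log N}\Big)\leq N^{-3},\qquad\E\,\omega(e)^2\leq\sigma^2K\log\tfrac{\mathrm{e}N}{K}.
\end{equation}
The second bound follows from $\omega(e)^2\leq K\sigma^2\ell+\sum_j(|\langle e,f_j\rangle|^2-\sigma^2\ell)_+$.

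Second, suppose $\mu_F\leq1/(164\log N)$, as in \cite{BCM}.
Take $\gamma=\frac12$ and $s=\lfloor c\log N\rfloor$.
If $\rho\log N$ is below a small absolute constant, then case (b) applies and $N(Cs\rho)^{s+1}\leq N^{-2}$.
With probability at least $1-3N^{-2}$, the error is then $O(\sqrt{\sigma^2K\log N})$ for all signals on $\cK$ at once.
The price is a smaller constant in the sparsity level and a much slower algorithm than OST.

Third, the theorem remains informative when $\cG\neq\cK$ is likely.
Suppose the $K$ nonzero values of $x$ are fixed and placed by a random permutation.
Then $\E\|x-x_\cG\|^2=\|x\|^2\,\E|\cK\setminus\cG|/K$.
For fixed $s$ and $\gamma$ and bounded $\|F\|_2$, \eqref{eq.main} and \eqref{eq.noise} give
\begin{equation}\label{eq.floor}
\E\|x-\hat x\|^2=O\Big(\sigma^2K\log\tfrac{\mathrm{e}N}{K}+\big((\tfrac KN)^s+N^{-2}\big)\|x\|^2\Big).
\end{equation}
Section~4 shows that the term $(K/N)^s\|x\|^2$ cannot be avoided.

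\subsection{$\ell^1$ minimization and support recovery}

Simpler methods achieve the same exponent with different conclusions.
Recall that \emph{basis pursuit} minimizes $\|v\|_1$ subject to $Fv=y$, while the \emph{Lasso} minimizes $\frac12\|y-Fv\|^2+\lambda\|v\|_1$.
The next proof follows the standard analysis (see \cite{BRT}) once the inequality \eqref{eq.nsp} is established.

\begin{theorem}[$\ell^1$ reconstruction]\label{thm.l1}
Take $\cG$ from Theorem~\ref{thm.geometry}, and let $x\in\mathbb{C}^N$ be arbitrary.
If $e=0$, then basis pursuit gives $\|x-\hat x\|_1\leq\frac8\gamma\|x-x_\cG\|_1$.
If $\lambda>0$ and $\|F^*e\|_\infty\leq\gamma\lambda/8$, then the Lasso gives
\begin{equation*}
2\|F(x-\hat x)\|^2+\gamma\lambda\|x-\hat x\|_1\leq128K\lambda^2+16\lambda\|x-x_\cG\|_1.
\end{equation*}
\end{theorem}

\begin{proof}
Put $h:=\hat x-x$, and pair the identity $h=F^*Fh-Bh-Lh$ with the phases of $h_\cG$.
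Regularity and Lemma~\ref{lem.conditioning} give $(1+\mu)\|h_\cG\|_1\leq(\beta+150\epsilon)\|h\|_1+2\sqrt K\|Fh\|$.
Since $\beta+150\epsilon\leq\frac{1+\mu}{2}-\frac\gamma4$, we have
\begin{equation}\label{eq.nsp}
\|h_\cG\|_1\leq\big(\tfrac12-\tfrac\gamma8\big)\|h\|_1+2\sqrt K\,\|Fh\|.
\end{equation}
The triangle inequality then gives
\begin{equation*}
\|x\|_1-\|\hat x\|_1\leq2\|x-x_\cG\|_1+2\|h_\cG\|_1-\|h\|_1\leq2\|x-x_\cG\|_1-\tfrac\gamma4\|h\|_1+4\sqrt K\,\|Fh\|.
\end{equation*}
For basis pursuit, the left-hand side is nonnegative and $Fh=0$.
For the Lasso, optimality gives $\frac12\|Fh\|^2\leq\frac{\gamma\lambda}{8}\|h\|_1+\lambda(\|x\|_1-\|\hat x\|_1)$, and we use $4\lambda\sqrt K\|Fh\|\leq\frac14\|Fh\|^2+16K\lambda^2$.
\end{proof}

The result of \cite{BCM} also rules out false indices.
We obtain this conclusion only for random phases, but we then find every entry above the noise floor.
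For a fixed signal, the phases can instead be supplied by multiplying the frame elements by random unimodular scalars, an operation called \emph{wiggling} in \cite{BCM}.

\begin{theorem}[Support recovery]\label{thm.support}
Let $\cK$ be regular, and let $x$ be supported on $\cK$ with arbitrary moduli and independent uniform phases.
Let $e$ be independent Gaussian noise as in \eqref{eq.noise} with $\sigma>0$, and put $\lambda:=\frac{16}{\gamma}\sqrt{\sigma^2\log N}$.
With probability at least $1-2N^{-3}$, the Lasso solution is unique, $\|x-\hat x\|_\infty\leq2\lambda$, and
\begin{equation*}
\{i:|x_i|>2\lambda\}\subseteq\operatorname{supp}\hat x\subseteq\cK.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\Pi$ project each entry onto the disk of radius $\lambda$.
For $h$ supported on $\cK$, put
\begin{equation*}
w(h):=F^*e-(B+L)h,\qquad\Psi(h):=\big(\Pi w(h)-\Pi(x+\Pi w(h))\big)_\cK.
\end{equation*}
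Both $\Pi$ and $\I-\Pi$ are $1$-Lipschitz, so $\Psi$ is a $\frac34$-contraction by Lemma~\ref{lem.conditioning}.
Let $h$ be its fixed point, and note that $\|h\|_\infty\leq2\lambda$.

For $|a|\leq\lambda$, the map $\varphi\mapsto\Pi(|x_i|\mathrm{e}^{\mathrm{i}\varphi}+a)$ is $2\lambda$-Lipschitz.
This is clear if $|x_i|\leq2\lambda$, and otherwise the derivative of $\Pi$ along the curve has norm at most $2\lambda/|x_i|$.
A uniform phase is a Lipschitz function of a standard Gaussian variable, and $\sigma\leq\lambda$.
Hence $h$ is an $O(\lambda)$-Lipschitz function of independent standard Gaussian variables.
Also $\E h=0$, since negating $(x,e)$ negates $h$.
As $\sum_{i\in\cK}|L_{ji}|^2\leq t\leq\epsilon/\log N$, Gaussian concentration gives $\|Lh\|_\infty\leq\gamma\lambda/8$ with probability at least $1-N^{-3}$.
By \eqref{eq.noise}, the same holds for $\|F^*e\|_\infty$.

When both bounds hold, the fixed point equation gives $\|h\|_\infty\leq\lambda+(\beta-\mu)\|h\|_\infty+\gamma\lambda/4$.
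Since $\beta/(1+\mu-\beta)\leq1-\gamma/2$, we get
\begin{equation*}
\|w(h)\|_\infty\leq\beta\|h\|_\infty+\tfrac{\gamma\lambda}{4}\leq\big(1-\tfrac\gamma2\big)\big(1+\tfrac\gamma4\big)\lambda+\tfrac{\gamma\lambda}{4}<\lambda.
\end{equation*}
Thus $\Pi w=w$ for $w:=w(h)$.
Put $\hat x:=x+h$, so that $F^*(y-F\hat x)=w-h$.
On $\cK$, this vector equals $\Pi(x+w)$, while $\hat x=(\I-\Pi)(x+w)$.
Off $\cK$, its entries have modulus less than $\lambda$.
These are the optimality conditions for the Lasso.
The strict inequality off $\cK$ and the injectivity of $F_\cK$ give uniqueness.
\end{proof}

\section{Frame constructions and fundamental limits}

The lower bounds in this section apply to all estimators, whatever their running time, and they hold without noise.

\subsection{Simplex frames}

Cand\`es and Plan \cite{CP} use a block-diagonal frame to show that the Lasso can fail when the coherence is large.
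Taking the blocks to be regular simplices gives an obstruction for every $s$.

\begin{theorem}[Limits for simplex frames]\label{thm.simplex}
Let $F$ be an orthogonal direct sum of $N/(2s+2)$ regular simplices, each with $2s+2$ unit vectors in $\mathbb{R}^{2s+1}$.
Then $F$ is tight, $\|F\|_2^2\leq\frac43$, and $\mu_F=\frac{1}{2s+1}$.
Suppose $2s+2\leq K\leq N/2$, and let $x$ have independent uniform $\pm1$ entries on a uniformly random $K$-subset.
Then every estimator $\hat x$ computed from $Fx$ satisfies
\begin{equation*}
\E\|x-\hat x\|^2\geq\tfrac{1}{16}\big(\tfrac{K}{8N}\big)^s\|x\|^2.
\end{equation*}
Furthermore, for fixed $s$, we have $\Pr(\hat x=x)\to0$ whenever $K/N^{s/(s+1)}\to\infty$.
\end{theorem}

\begin{proof}
In each simplex, the inner products equal $-\frac1{2s+1}$ and the vectors sum to zero, which gives the frame parameters.
Call a block \emph{ambiguous} if $x$ has exactly $s+1$ nonzero entries there, all of one sign.
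Moving these entries to the other $s+1$ positions and reversing their sign leaves $Fx$ unchanged.
Let $Y$ count the ambiguous blocks, and condition on the orbit of $x$ under these moves.
Then $Fx$ is fixed, and $x$ is uniform on $2^Y$ possibilities.
The two alternatives in a block lie at squared distance $2s+2$, so
\begin{equation*}
\Pr(\hat x=x)\leq\E\,2^{-Y},\qquad\E\|x-\hat x\|^2\geq\tfrac{2s+2}{4}\,\E Y.
\end{equation*}
With $(a)_k$ denoting the falling factorial,
\begin{equation*}
\E Y=\frac{N}{2s+2}\binom{2s+2}{s+1}2^{-s}\,\frac{(K)_{s+1}(N-K)_{s+1}}{(N)_{2s+2}}\geq\frac{2N}{2s+2}\Big(\frac{K}{8N}\Big)^{s+1}.
\end{equation*}
Since $\|x\|^2=K$, this proves the first claim.
If $K/N^{s/(s+1)}\to\infty$, then $\E Y\to\infty$.
The same count shows that two given blocks are both ambiguous with $1+o(1)$ times the product of their probabilities.
Chebyshev's inequality then gives $Y\to\infty$ in probability.
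\end{proof}

\begin{example}
Fix $0<\mu<1$, and let $s$ be the integer with $\frac1{2s+1}\leq\mu<\frac1{2s-1}$.
Consider the unit norm tight frames with $N\leq2M$ and $\mu_F\leq\mu$.
By Theorem~\ref{thm.main}, all of them allow stable polynomial-time reconstruction on most supports when $K=o(M^{s/(s+1)})$.
By Theorem~\ref{thm.simplex}, some of them allow no exact reconstruction on most supports when $K/M^{s/(s+1)}\to\infty$.
The threshold is thus $M^{1/2}$ for $\frac13\leq\mu<1$, $M^{2/3}$ for $\frac15\leq\mu<\frac13$, and $M^{3/4}$ for $\frac17\leq\mu<\frac15$.
Beyond the threshold, the signal-dependent term in \eqref{eq.floor} is optimal up to a constant factor.
\end{example}

\subsection{Code-based frames}

Simplex frames have low redundancy.
DeVore's frames \cite{DeVore}, built from Reed--Solomon codes, show that constant coherence also costs a power of $N$ when the redundancy is high.

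\begin{theorem}[Limits for code-based frames]\label{thm.code}
Let $n$ be prime and $2\leq r\leq n$.
Index rows by $(l,m)\in\{1,\ldots,r\}\times\mathbb{Z}_n$ and columns by $(a,b)\in\mathbb{Z}_n^2$, and let the entry of $F$ be $r^{-1/2}$ if $m=a+bl$ and zero otherwise.
Then $F$ is a unit norm frame for its span, with $N=n^2$, $\mu_F=\frac1r$ and $\|F\|_2^2=n$.
Suppose $0<\alpha\leq1$ and $11n^{-\alpha/r}\leq\rho\leq1$.
If $\cK$ is a uniformly random $K$-subset, then every $K$-subset $\hat\cK$ computed from $F1_\cK$ satisfies $\Pr(|\hat\cK\cap\cK|\geq\alpha K)\leq2^{-K}$.
\end{theorem}

\begin{proof}
Two distinct lines meet at most once, so $\mu_F=\frac1r$.
The Gram matrix is nonnegative with row sums $n$, so $\|F\|_2^2=n$ and $\rho=K/n$.
The vector $\sqrt r\,F1_\cK$ consists of $r$ lists of $n$ nonnegative integers, each with sum $K$.
Hence $\hat\cK$ takes at most $\binom{n+K}{K}^r\leq(2\mathrm{e}/\rho)^{rK}$ values.
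A fixed $K$-subset shares at least $\alpha K$ indices with $\cK$ with probability at most $2^K(K/N)^{\alpha K}\leq(2n^{-\alpha})^K$.
A union bound gives $(2(2\mathrm{e}/11)^r)^K\leq2^{-K}$.
\end{proof}

For fixed $r$, Theorem~\ref{thm.main} reconstructs all signals on most supports of these frames when $\rho\leq N^{-2\mu_F}$.
Taking $\alpha=1$ shows that this is impossible when $11N^{-\mu_F/2}\leq\rho\leq1$, and taking $\alpha=\frac12$ shows that half of the support can be lost while $\rho$ is still polynomially small.
We do not know the exact exponent for highly redundant frames.
We also leave open whether the factor $s$ in \eqref{eq.lost} and the second logarithm in case (a) of Definition~\ref{def.order} can be removed.

\end{document}
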